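\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Linear-Time Codes for Every Discrete Memoryless Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thangaraj, Dihidar, Calderbank, McLaughlin and Merolla used LDPC codes to obtain linear-time decodable, weakly secure codes for the erasure wire tap channel with a noiseless main channel. We construct codes with linear-time encoding and decoding for every discrete memoryless wire tap channel. For every $\alpha>0$, every block length $n$ and every $E$ between $\log n$ and $n$, the error probability and the total information leakage are at most $2^{-E}$ for all message distributions, and the rate is within $O((E/n)^{1/2-\alpha})$ of the secrecy capacity. The running time on a word RAM is $O(n)$, with a constant independent of the gap to capacity. The codes are constructed in deterministic polynomial time and need no shared key or seed. The exponent $1/2$ cannot be increased. We attain it exactly ($\alpha=0$) when $E\ge n/\log n$, which covers every fixed rate, and for all $E$ when the main channel is noiseless. Even without an eavesdropper, earlier codes with a comparable gap took time $O(n\log n)$, or $O(n\log\log n)$ with a much larger error probability.
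\end{abstract}

\section{Introduction and Motivation}
Perfect secrecy over a public channel requires a key as long as the message \cite{Shannon}. Wyner \cite{Wyner} observed that channel noise can take the place of the key. In his wire tap channel, Alice encodes a $k$-bit message $\mathbf M$ into a word $\mathbf X$ of length $n$. Bob receives $\mathbf Y$ over a main channel, and Eve receives $\mathbf Z$ over a wiretapper's channel. A code has two objectives: (1) [Reliability] Bob recovers $\mathbf M$, and (2) [Security] $\mathbf Z$ says almost nothing about $\mathbf M$. The supremum of the rates $k/n$ at which both can be met is the secrecy capacity $C_s$, determined for all discrete memoryless channels (DMCs) by Csisz\'ar and K\"orner \cite{CK}.

Thangaraj et al.\ \cite{TDCMM} took up the design of efficient codes. For a noiseless main channel and an erasure wiretapper's channel, they showed that duals of LDPC codes approach $C_s$ under the weak criterion $I(\mathbf M;\mathbf Z)/n\to0$. They also obtained linear-time decoding by giving up rate; their example has rate $0.0429$ where $C_s=0.7375$. They asked about other channels and about exponentially small leakage. Duals of large-girth LDPC codes were later shown to be strongly secure on the same channel \cite{STBM}. On binary symmetric-output channels, regular LDPC codes leak $O(\log^2n)$ bits, but that result comes without an efficient decoder \cite{PB}.

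Two other families of codes reach $C_s$. Polar codes do so in time $O(n\log n)$ with subexponential error probability, first for degraded symmetric channels \cite{MV,SV} and then in general \cite{GB,CB}. Alternatively, a channel code can be combined with a hash function, which can give security for every message distribution \cite{HM,BTV,WB}. The seed of the hash function is then shared in advance, or sent once and reused over many shorter blocks. Linear-time hashing and secret sharing are known \cite{DI,CDDFS}. So are linear-time codes at a fixed gap from Shannon capacity \cite{Spielman,GI}, but their time per symbol grows as the gap shrinks.

For small gaps, the closest results concern channels without an eavesdropper. Polar codes with large kernels have gap $n^{-1/2+\alpha}$ \cite{GRY}. For every DMC and all $\pi,\rho>0$ with $\pi+2\rho<1$, Wang and Duursma \cite{WD1} obtained gap $n^{-\rho}$ and error probability $\exp(-n^\pi)$ in time $O(n\log n)$. Using the pruning method of \cite{WD2}, Wang \cite{Wang} reduced the time to $O(n\log\log n)$, at the price of error probability $\exp(-(\log n)^{O(1)})$. The extension to wire tap channels is proposed in \cite{Wang} and left for future research.

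In this paper we obtain the whole region $\pi+2\rho<1$ in time $O(n)$, on every wire tap channel, and also exponentially small error and leakage at every fixed rate below $C_s$. Security always means that the total mutual information is small for every message distribution (semantic security \cite{BTV}). The channel code inside the construction appears to be new even when there is no eavesdropper.

Several of the ingredients are borrowed. Pruned trees with a separately chosen random kernel at each node come from \cite{WD1,WD2,Wang}, and outer codes at the leaves are a form of generalized concatenation \cite{BZ}. Sending the syndrome of one block in the next is described in \cite{MHU}. Nisan's generator was used in code design in \cite{GS}. Taking the seed for one block from another resembles block-source extraction \cite{NZ}. Three points are specific to this work. One tabulated kernel at the root makes the average depth of the pruned tree bounded. LDPC syndromes at the leaves let us prune early without losing the error exponent. Finally, geometric chains of blocks remove all shared randomness while changing the gap by only a constant factor.

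Section \ref{sec:coding} states the main theorem and reduces it to a channel coding theorem. Section \ref{sec:noiseless} treats a noiseless main channel and gives the converse. Section \ref{sec:syndrome} constructs efficiently decodable syndromes, which Section \ref{sec:noisy} turns into codes for a noisy main channel. Section \ref{sec:conclusion} discusses what remains open.

\section{Coding for the Wire Tap channel}
\label{sec:coding}
All alphabets are finite and logarithms are binary. We write $d(\cdot,\cdot)$ for total variation distance and $h_2$ for the binary entropy function.

\subsection{Secrecy capacity and main result}
By \cite{CK},
\begin{equation}
C_s=\max_{V\to X\to(Y,Z)}\,[I(V;Y)-I(V;Z)],
\label{eq:Cs}
\end{equation}
and the maximum is attained by a finitely valued $V$. If $Y=X$, one can take $V=X$. A code consists of an encoder, which may use private randomness, and a decoder. Its error probability and leakage are
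$$P_e=\max_{\mathbf m}\Pr\{\hat{\mathbf M}\ne\mathbf m\mid\mathbf M=\mathbf m\},\qquad \mathcal L=\max_{P_{\mathbf M}}I(\mathbf M;\mathbf Z).$$

Time is measured on a RAM with words of $O(\log n)$ bits and unit cost for arithmetic, memory access and drawing a random bit. Symbols are read and written one at a time. The algorithm that constructs the code is given $O(n)$ binary digits of the probabilities defining the channel and a maximizer of (\ref{eq:Cs}), and is told which of them vanish.

\begin{thm}[Main theorem]
\label{thm:main}
Fix a wire tap channel with $C_s>0$. Let $n\ge2$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $0<\alpha\le1/4$ and $\log n\le E\le n$;
\item[(ii)] $\alpha=0$ and $n/\log n\le E\le n$;
\item[(iii)] $\alpha=0$, $\log n\le E\le n$, and $Y=X$.
\end{enumerate}
Then there is a code of length $n$ with
$$\frac kn\ge C_s-A\left(\frac En\right)^{1/2-\alpha},\qquad P_e\le2^{-E},\qquad\mathcal L\le2^{-E},$$
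whose encoder and decoder run in worst-case time at most $An$. The code can be constructed in deterministic time $n^A$, and its description occupies at most $An$ words. The constant $A$ depends only on the channel and on $\alpha$.
\end{thm}

\begin{example}
Fix a small $\epsilon>0$ and take $E=(\epsilon/A)^2n$ in case (ii). For large $n$, the rate $C_s-\epsilon$ is achieved with error and leakage at most $2^{-(\epsilon/A)^2n}$. The time per symbol does not depend on $\epsilon$.
\end{example}

\begin{example}
Let $\pi,\rho>0$ and $\pi+2\rho<1$. Take $E=2n^\pi$ and a small $\alpha$ in case (i). For large $n$, the rate $C_s-n^{-\rho}$ is achieved in linear time with error and leakage at most $\exp(-n^\pi)$.
\end{example}

\subsection{Coding method}
Fix a maximizer of (\ref{eq:Cs}), and let $\cV$ be the support of $V$. The letters $c,C$ and the $O$-notation denote positive constants that depend only on these data and on $\alpha$. Put
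$$\lambda(N)=E\,(N/E)^{1/2+\alpha}.$$
We have to lose at most $O(\lambda(n))$ message bits. For $N\ge E$ we have $\lambda(N)\ge\sqrt{NE}\ge E$. The sum of $\lambda$ over geometrically decreasing lengths is at most a constant times its first term.

We make four simplifications.
\begin{enumerate}
\item We allow $k=0$, so we may assume that $n$ and $n/E$ exceed any given constant. We take $E$ to be an integer. Multiplying $E$ by a constant changes $\lambda$ by a constant factor. Since $E\ge\log n$, we use this freely to absorb factors $n^{O(1)}$ in bounds of the form $2^{-E}$.
\item In cases (i) and (ii) we assume $E\ge\log^2n$. Smaller values in case (i) follow by using $\alpha/2$ and $E=\lceil\log^2n\rceil$.
\item We code for the channels $V\to Y$ and $V\to Z$. Alice draws each $X_i$ from $P_{X|V}(\cdot|V_i)$ by generating the bits of a uniform real number until it is located among the cumulative probabilities. This takes more than $j$ bits with probability $O(2^{-j})$. So the $n$ draws take time $O(n)$, except with probability $2^{-Cn}$ for any prescribed $C$. In that event Alice stops and sends an arbitrary word, which has a negligible effect on the bounds below. Likewise, a decoder that exceeds its time bound is stopped.
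\item Bob's decoder is designed for rational approximations to $P_V$ and $P_{Y|V}$ that have the same zeros and relative error at most $1/n$. This changes the probability of any event in at most $n$ uses by a bounded factor, and $n$ times an entropy by $O(1)$. We suppress the distinction.
\end{enumerate}

The codes have two layers. The inner layer is the following channel code, which is constructed in Sections \ref{sec:noiseless}--\ref{sec:noisy}.

\begin{thm}
\label{thm:channel}
In each case of Theorem \ref{thm:main}, and for $E\le N\le n$, there is a code of length $N$ for $V\to Y$ that carries $k(N)=NI(V;Y)-O(\lambda(N))$ bits with maximal error probability at most $2^{-E}$. Its encoder may be randomized. Every codeword contains each $v\in\cV$ exactly $NP_V(v)+O(\lambda(N))$ times. The encoder and decoder run in time $O(N)$.
\end{thm}

The outer layer uses a hash function from $r$ bits to $\mu$ bits:
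\begin{equation}
h(x)=\left\lfloor 2^{-r}\big((a_1x+a_0)\bmod 2^{r+\mu}\big)\right\rfloor .
\label{eq:hash}
\end{equation}
The key $(a_0,a_1)$ consists of $2(r+\mu)$ uniform bits. The values of $h$ are uniform and pairwise independent \cite{Dietz}. They can be computed in time $O(r+\mu)$, because integer multiplication takes linear time on a RAM \cite{Sch}.

\subsection{Security of the coding method}
Split the $k(N)$ bits of the inner code into $r$ padding bits and $\mu=k(N)-r$ message bits. To send $\mathbf m$, Alice draws a uniform $\mathbf U\in\{0,1\}^r$ and encodes $(\mathbf U,\mathbf m\oplus h(\mathbf U))$. We first treat the key as public.

\begin{thm}
\label{thm:cover}
Let $CE\le N\le n$ with $C$ large. There are a padding length $r$ with $NI(V;Z)\le r\le NI(V;Z)+O(\lambda(N))$ and a distribution $Q_N$ such that, for every $\mathbf m$,
$$\Ex_h\,d(P_{\mathbf Z|\mathbf m,h},Q_N)\le2^{1-E}.$$
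\end{thm}
\begin{IEEEproof}
Fix a codeword $(v_1,\dots,v_N)$. The terms $\log\big(P_{Z|V}(Z_i|v_i)/P_Z(Z_i)\big)$ are independent and bounded. By the composition of the codeword, their sum has mean $NI(V;Z)+O(\lambda(N))$. By Hoeffding's inequality, the sum exceeds $L=NI(V;Z)+C'\lambda(N)$ with probability at most $2^{-E}$, for a suitable $C'$.

Let $W_{\mathbf x}$ be Eve's output distribution when the inner encoder is given the $k(N)$-bit string $\mathbf x$. Removing the event above and averaging over the encoder's randomness gives a function $W'_{\mathbf x}$ with
$$0\le W'_{\mathbf x}\le W_{\mathbf x},\qquad W'_{\mathbf x}\le2^LP_Z^N,$$
whose total mass is at least $1-2^{-E}$. Let $Q_N$ and $\bar F$ be the averages of $W_{\mathbf x}$ and $W'_{\mathbf x}$ over all $\mathbf x$. Put $r=\lceil L\rceil+2E$, which is less than $k(N)$ because $C_s>0$ and $N\ge CE$. Put
$$F=2^{-r}\sum_{\mathbf u}W'_{(\mathbf u,\mathbf m\oplus h(\mathbf u))}.$$
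Then $\Ex_hF=\bar F$. Pairwise independence gives $\operatorname{Var}F(\mathbf z)\le2^{L-r}P_Z^N(\mathbf z)\bar F(\mathbf z)$. By the Cauchy--Schwarz inequality,
$$\Ex_h\sum_{\mathbf z}|F(\mathbf z)-\bar F(\mathbf z)|\le2^{(L-r)/2}\le2^{-E}.$$
Restoring the removed mass adds at most $2^{-E}$ to the distance.
\end{IEEEproof}

A key is about as long as the block it serves, so it cannot simply be transmitted. We take it from the padding of earlier blocks, which Bob decodes anyway.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:channel}]
If $I(V;Z)=0$, all symbols of $\cV$ give Eve the same output distribution, and the inner code alone suffices. Otherwise put $s=\lceil4\log|\cV|/I(V;Z)\rceil$.

The code has stages $0,1,\dots,J$. Stage $i\ge1$ consists of $s$ blocks of length $N_i=2^{i-1}N_1$, encoded as in Theorem \ref{thm:cover}. They use one common key and independent paddings. The key of stage $i+1$ has at most $4N_i\log|\cV|$ bits, and it is a prefix of the concatenated paddings of stage $i$. These are long enough by the choice of $s$. Stage $0$ is one inner codeword of length $N_0$. It carries a uniform key for stage $1$ and no message.

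\emph{Rate.} Choose a large constant $C_1$, and then $N_0=\Theta(\lambda(n))$ large enough to carry $6C_1\lambda(n)\log|\cV|$ bits. Let $J$ be the largest integer with $s(2^J-1)C_1\lambda(n)\le n-N_0$. We may assume $J\ge1$. Put $N_1=\lfloor(n-N_0)/(s(2^J-1))\rfloor$, so that
$$C_1\lambda(n)-1\le N_1\le3C_1\lambda(n).$$
Fewer than $s2^J=O(n/\lambda(n))=O(\lambda(n))$ channel uses remain, and we fill them with a fixed symbol. The number of message bits is
$$\sum_{i=1}^Js\big(N_iC_s-O(\lambda(N_i))\big)=nC_s-O(\lambda(n)).$$

\emph{Reliability and time.} There are $O(\log n)$ blocks, so all of them are decoded correctly except with probability $O(2^{-E}\log n)$. Bob then knows every padding, hence every key, hence the message. The total time is $O(n)$.

\emph{Security.} Fix the message, and let $\mathbf Z_i$ be Eve's observation of stage $i$. Condition on all the randomness of stages $0,\dots,i-1$. This determines the key of stage $i$, which is uniformly distributed, and the $s$ blocks of that stage are then independent. Theorem \ref{thm:cover} therefore gives
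$$d\big(P_{\mathbf Z_0\cdots\mathbf Z_i},\,P_{\mathbf Z_0\cdots\mathbf Z_{i-1}}\times Q_{N_i}^{s}\big)\le s2^{1-E}.$$
By induction, Eve's whole observation is within $\delta=sJ2^{1-E}$ of $P_{\mathbf Z_0}\times\prod_iQ_{N_i}^s$. This distribution does not depend on the message. The same bound holds for any mixture of messages, so continuity of entropy gives
$$\mathcal L\le2\big(\delta n\log|\mathcal Z|+h_2(\delta)\big),$$
where $\mathcal Z$ is Eve's alphabet. Replacing $E$ by a constant multiple gives the stated bounds. The claims about construction and description follow from the same properties of the components, which are verified below.
\end{IEEEproof}

\section{Noiseless main channel and arbitrary wiretapper's channel}
\label{sec:noiseless}
\subsection{Producing words of a given composition}
With a noiseless main channel, the inner code only has to produce the right composition. We use a finite-precision version of the arithmetic-coding method of \cite{Ram,SB}.

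\begin{thm}
\label{thm:match}
There is an injection $f:\{0,1\}^k\to\cV^N$ with $k=NH(V)-O(\log N)$, such that every word in its image contains each $v$ exactly $NP_V(v)+O(1)$ times. Both $f$ and its inverse take time $O(N)$. Moreover, $f$ can be computed by reading the input once and writing the output in order, with $O(\log N)$ bits of memory.
\end{thm}
\begin{IEEEproof}
Fix counts $NP_V(v)+O(1)$ with sum $N$, and let $\mathcal T$ be the set of words with these counts. Put $k=\lfloor\log|\mathcal T|\rfloor-2$ and $b=\lceil3\log N\rceil$. Extend the input by zeros. We maintain the remaining counts $r_v$, their sum $r$, and integers $0\le x<w$ with $2^b\le w<2^{b+1}$. Initially $w=2^b$, and $x$ consists of the first $b$ input bits.

In each of $N$ steps, cut $[0,w)$ at the points $\lfloor w\sum_{v'\le v}r_{v'}/r\rfloor$. The resulting intervals have lengths $w_v$ with $|w_v-wr_v/r|<1$. Output the symbol $v$ whose interval contains $x$, and subtract the left endpoint from $x$. Replace $w$ by $w_v$ and decrease $r_v$ by one. Then, while $w<2^b$, double $w$ and append the next input bit to $x$.

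The output lies in $\mathcal T$. The product of the $N$ ratios $w_v/w$ lies between $(1-N^{-2})^N/|\mathcal T|$ and $(1+N^{-2})^N/|\mathcal T|$. Hence the total number $s$ of doublings is $O(N)$ and is at least $\log|\mathcal T|-1\ge k+1$. The $b+s$ bits that were read therefore form a multiple of $2^{b+1}$.

This integer equals $\sum_ie_i2^{s-s_i}$ plus the final value of $x$. Here $e_i$ is the endpoint subtracted in step $i$, and $s_i$ counts the doublings before that step. The output determines all $e_i$ and $s_i$, and the final $x$ is less than $2^{b+1}$. So the input is recovered by rounding the sum up to a multiple of $2^{b+1}$. Evaluating the sum from its least significant end takes time $O(N)$.
\end{IEEEproof}

Taking $V=X=Y$ proves Theorem \ref{thm:channel}, and thus Theorem \ref{thm:main}, in case (iii). This case includes the erasure and binary symmetric wiretappers studied in \cite{TDCMM}.

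\subsection{A matching converse}
The following standard argument shows that the exponent $1/2$ cannot be increased.

\begin{thm}
\label{thm:converse}
Let the main channel be noiseless and binary, and let Eve's channel have erasure probability $p\in(0,1)$, so that $C_s=p$. There is $c>0$ such that, for large $n$ and $2\log n\le E\le n$, every code with $P_e,\mathcal L\le2^{-E}$ has $k/n\le C_s-c\sqrt{E/n}$.
\end{thm}
\begin{IEEEproof}
Let $\epsilon=c\sqrt{E/n}$ with $c\le p/2$, and suppose $k>n(p-\epsilon)$. Take $\mathbf M$ uniform. Since $k\le n$ and $P_e\le1/n$, Fano's inequality gives $H(\mathbf M|\mathbf X)\le2$. For a fixed pattern of $j$ erasures, Eve's equivocation is thus at most $j+2$. With $j=\lfloor n(p-\epsilon)\rfloor-3$ she learns at least one bit. Hence
$$\mathcal L\ge\binom njp^j(1-p)^{n-j}\ge\frac{2^{-C(\epsilon^2n+1)}}{n+1},$$
where $C$ depends only on $p$. If $Cc^2\le1/4$ and $n$ is large, this exceeds $2^{-E}$.
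\end{IEEEproof}

\section{Efficiently Decodable Syndromes}
\label{sec:syndrome}
The main step for a noisy main channel is a code for compression with side information.

\begin{thm}
\label{thm:sw}
In cases (i) and (ii), let $E\le N\le n$. There are a map $\sigma$ from $\cV^N$ to strings of $NH(V|Y)+O(\lambda(N))$ bits and a decoder, both running in time $O(N)$. There are also $O(N)$ failure events for $(V^N,Y^N)$, with the following properties.
\begin{enumerate}
\item[(a)] If no failure event occurs, the decoder recovers $V^N$ from $\sigma(V^N)$ and $Y^N$.
\item[(b)] For independent pairs $(V_i,Y_i)\sim P_{VY}$, each failure event has probability at most $2^{-E}$.
\item[(c)] Each failure event can be decided by reading the pairs once, in order, with $O(\log^2n)$ bits of memory.
\end{enumerate}
\end{thm}

The rest of this section proves the theorem. Put $R=N/E$ and embed $\cV$ in $\F_2^a$, where $a$ is a constant. If $R$ is bounded we let $\sigma$ be the identity, so assume that $R$ is large.

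\subsection{Building blocks}
The leaves of our construction use iterated LDPC syndromes. The following result is proved in Appendix \ref{app:ldpc}.

\begin{thm}
\label{thm:ldpc}
Fix $0<\zeta<1$. For all $N,t\ge1$, one can construct in polynomial time a linear map on $\F_2^N$ with $O(t^{1-\zeta}N^\zeta)$ output bits, from which every vector of weight at most $t$ can be recovered. Evaluation and recovery take time $O(N)$. The constants depend only on $\zeta$.
\end{thm}

A \emph{source} is a pair $(B;S)$, where $B$ is a bit and $S$ is finitely valued. Put
$$p=\Pr\{B=1|S\},\qquad\beta=\Ex\,2\sqrt{p(1-p)},\qquad e=\Ex\min(p,1-p).$$
Thus $e$ is the least error probability in guessing $B$ from $S$. Jensen's inequality and the bound $h_2(p)\ge4p(1-p)$ give
\begin{equation}
2e\le\beta\le2\sqrt e,\qquad1-\beta^2\le2\,\Ex|1-2p|,\qquad H(B|S)\ge\beta^2.
\label{eq:beta}
\end{equation}
We call the source \emph{$\kappa$-low} if $\beta\le2^{-\kappa}$, and \emph{$\kappa$-high} if $1-\beta^2\le2^{-\kappa}$. Both conditions are vacuous for $\kappa=0$.

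A \emph{kernel} of size $b$ is an invertible linear map applied to $b$ independent copies of a source. Its output bits $B'_1,\dots,B'_b$ define the \emph{children} $(B'_j;S_1,\dots,S_b,B'_1,\dots,B'_{j-1})$. By the chain rule, their conditional entropies sum to $bH(B|S)$.

Ar{\i}kan's kernel \cite{Arikan} is $(B_1+B_2,B_2)$. Writing $z_i=2\sqrt{p_i(1-p_i)}$, its two children have parameters
$$\beta_1=\Ex\sqrt{z_1^2+z_2^2-z_1^2z_2^2},\qquad\beta_2=\beta^2.$$
The square root is at most $z_1+z_2$ and is convex in each $z_i$, so $\sqrt{2\beta^2-\beta^4}\le\beta_1\le2\beta$. It follows that
\begin{equation}
\begin{array}{l}
\text{a $\kappa$-low source has children that are $(\kappa-1)$-low and $2\kappa$-low;}\\
\text{a $\kappa$-high source has children that are $2\kappa$-high and $(\kappa-1)$-high.}
\end{array}
\label{eq:arikan}
\end{equation}

For sources that are not yet polarized we use larger kernels, in the manner of \cite{WD1,GRY}. The next result is proved in Appendix \ref{app:kernel}.

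\begin{thm}
\label{thm:kernel}
Let $(T,S)$ be finitely valued with $T\in\F_2^a$, and let $(T^\ell,S^\ell)$ consist of $\ell$ independent copies. Identify $\F_2^{a\ell}$ with the field of that order. Let $j_0$ be an integer with $|j_0-\ell H(T|S)|\le1$, and put
$$\kappa_j=\max\{0,\lfloor c(j-j_0)^2/\ell-C\rfloor\},\qquad1\le j\le a\ell,$$
for suitable $c,C>0$ depending only on $a$. There is a field element $g\ne0$ such that the $j$th child of the kernel $T^\ell\mapsto gT^\ell$ is $\kappa_j$-low for $j>j_0$, and $\kappa_j$-high for $j\le j_0$. When $\kappa_j\ge1$, this holds with $\kappa_j+1$ in place of $\kappa_j$.
\end{thm}

We will use the consequence
\begin{equation}
\kappa_j+1\ge c'\big(1+(j-j_0)^2/\ell\big).
\label{eq:label}
\end{equation}

\subsection{Encoding procedure}
We treat case (i) first. Put $\zeta=\alpha/3$, $\gamma=1/2+\zeta$ and $K=\lceil\log R\rceil$. Let $m=\lfloor c_0\log R\rfloor$, where $c_0$ is small enough that $(2^a|\mathcal Y|)^m\le\sqrt R$. Here $\mathcal Y$ is Bob's alphabet.

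We build a tree. At the root, cut $V^N$ into consecutive groups of $m$ symbols. Apply to each group the kernel of Theorem \ref{thm:kernel} for $(T,S)=(V,Y)$ and $\ell=m$, using a lookup table. This gives $am$ children.

Every node $u$ below the root holds $n_u$ independent copies of a source. It has an integer label $\kappa_u$ and a type, low or high, and its source is $\kappa_u$-low or $\kappa_u$-high accordingly. The children of the root have length $\lfloor N/m\rfloor$ and take their labels from Theorem \ref{thm:kernel}. We continue by three rules.
\begin{enumerate}
\item If $\kappa_u\ge K$ or $n_u\le E$, then $u$ is a leaf.
\item Otherwise, if $\kappa_u\ge20$, apply Ar{\i}kan's kernel and label the children by (\ref{eq:arikan}).
\item Otherwise, apply Theorem \ref{thm:kernel} with $a=1$ and a constant size $\ell$ chosen below.
\end{enumerate}
A kernel of size $b$ acts on consecutive groups of $b$ copies, so each child has length $\lfloor n_u/b\rfloor$.

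Call a leaf \emph{coded} if it is low and $n_u>E$. The string $\sigma(V^N)$ contains the following:
\begin{itemize}
\item for each coded leaf, the syndrome of its bits from Theorem \ref{thm:ldpc}, with $t=6E$;
\item for each other leaf, all of its bits;
\item the symbols and bits left over when sequences are cut into groups.
\end{itemize}

\subsection{Rate and running time}
Give each node the weight $\psi_u=(\kappa_u+1)^{-2}$. We claim that at each internal node below the root, with kernel size $b$,
\begin{equation}
\sum_{u'\text{ child of }u}\psi_{u'}\le0.97\,b^\gamma\psi_u.
\label{eq:potential}
\end{equation}
Under rule 2, the left side divided by $\psi_u$ is at most $(21/20)^2+(21/41)^2<0.97\sqrt2$. Under rule 3, the left side is at most $C\sqrt\ell$ by (\ref{eq:label}), while $\psi_u\ge1/400$. Since $\gamma>1/2$, we can fix $\ell$ so that (\ref{eq:potential}) holds.

\subsubsection{Length of the syndrome}
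By (\ref{eq:potential}), the sum of $\psi_un_u^\gamma$ over a level of the tree is at most $0.97$ times the sum over the previous level. Its total over all nodes below the root is therefore $O(mN^\gamma)$. Each internal node contributes at least $K^{-2}E^\gamma$. So the tree has $O(R^\gamma\log^3R)$ nodes.

Let $H_u$ be the conditional entropy of the source at $u$. The chain rule gives $\sum n_uH_u\le NH(V|Y)$, summed over the leaves, and also $\sum n_u\le aN$. A high leaf with $\kappa_u\ge K$ contributes $n_u\le n_uH_u+n_u/R$ bits, by (\ref{eq:beta}). Every other leaf contributes $O(ER^\zeta)$ bits. There are $O(m)$ leftover bits at the root and $O(1)$ at each other node. The length of $\sigma$ is thus at most
$$NH(V|Y)+O(ER^{\gamma+\zeta}\log^3R)\le NH(V|Y)+O(\lambda(N)).$$

\subsubsection{Total length of the nodes}
Since $\gamma\le3/4$, inequality (\ref{eq:potential}) also shows that the sum of $\psi_un_u$ shrinks by a factor $2^{-1/4}$ or better from a node to its children. Internal nodes have $\psi_u\ge K^{-2}$. Hence the internal nodes $i$ levels below the $j$th child of the root have total length at most
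$$\frac Nm\min\left\{1,\frac{K^2}{(\kappa_j+1)^2}\,2^{-i/4}\right\}.$$
The sum over $i\ge0$ is $O\big((N/m)(1+\log^+(K/(\kappa_j+1)))\big)$, where $\log^+=\max(\log,0)$.

Now $K=O(m)$, and (\ref{eq:label}) gives $\kappa_j+1\ge c(1+|j-j_0|)^2/m$. Therefore
\begin{equation}
\sum_{j=1}^{am}\log^+\frac K{\kappa_j+1}\le2\sum_{j=1}^{am}\log^+\frac{Cm}{1+|j-j_0|}=O(m).
\label{eq:depth}
\end{equation}
So the lengths of all nodes sum to $O(N)$, and the encoder runs in time $O(N)$.

Equation (\ref{eq:depth}) is where the factor $\log\log n$ of pruned polar codes disappears. A typical child of the root already has a label within a constant factor of $K$, and needs only a bounded number of further levels.

\subsection{Decoding procedure and probability of error}
The decoder uses successive cancellation with finite precision. Put $\eta=2^{-\lceil10\log R\rceil}$. For each copy of the source at a node, it holds an estimate $q\in\{\eta,2\eta,\dots,1-\eta\}$ of the posterior $p$.

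For children of the root, $q$ is the rounded posterior. It is read from a table indexed by the $m$ received symbols and the preceding bits of the group. The table has $O(\sqrt R)$ entries.

At an internal node the children are decoded in order. The estimate for child $j$ is computed by Bayes' rule from the $b$ estimates of the group and the bits $B'_1,\dots,B'_{j-1}$, and is then rounded. This takes $O(1)$ operations. When all children are known, the kernel is inverted.

At a coded leaf, the decoder guesses $1$ exactly when $q>1/2$. It subtracts the syndrome of the guesses from the given syndrome and corrects the guesses by Theorem \ref{thm:ldpc}. The other leaves are given to it. The total time is $O(N)$.

For the analysis, define all estimates using the true preceding bits. The failure event of a coded leaf is that more than $6E$ of its guesses are wrong. Property (a) follows by induction along the decoding order. For (c), fix a leaf and compute its pairs $(B,q)$ as the input arrives. It suffices to store a counter and one incomplete group at each of the $O(\log R)$ ancestors. Each of these takes $O(\log n)$ bits.

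For (b), put $\Delta_u=\Ex|p-q|$ at node $u$. Children of the root have $\Delta_u\le\eta$. Consider a group at an internal node, and condition on $S_1,\dots,S_b$. Let $P$ and $\hat P$ be the distributions of the kernel output computed from the $p_i$ and from the $q_i$. Their $\ell_1$ distance is at most $2\sum_i|p_i-q_i|$. For a prefix $x$, let $p'$ and $q'$ be the conditional probabilities that the next bit is $1$ under $P$ and $\hat P$. Then
$$P(x)(p'-q')=(1-q')\big(P(x1)-\hat P(x1)\big)-q'\big(P(x0)-\hat P(x0)\big).$$
Summing absolute values over $x$ and allowing for rounding, every child $u'$ satisfies
$$\Delta_{u'}\le2b\Delta_u+\eta\le b^3\max(\Delta_u,\eta).$$
The product of the kernel sizes along a path below the root is at most $\ell R$. So every node has
\begin{equation}
\Delta_u\le(\ell R)^3\eta\le R^{-6}.
\label{eq:precision}
\end{equation}

At a coded leaf, a guess is wrong with probability at most $\beta/2+2\Delta_u\le1/R$. Different copies depend on disjoint groups of input pairs, so these errors are independent. Their expected number is at most $N/R=E$. The failure event therefore has probability at most $(\exp(1)/6)^{6E}\le2^{-E}$.

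\subsection{Constructing the tree}
At the root there are $2^{O(m)}=R^{O(1)}$ candidate kernels and input blocks. A suitable kernel and the tables are found by enumeration.

Below the root, the pair $(B,q)$ at a child is a function of $b\le\ell$ independent copies of that pair at the parent. Its distribution can thus be computed exactly, by summing $R^{O(1)}$ rational numbers of polynomial length. By (\ref{eq:precision}), the quantities $\Ex\,h_2(q)$ and $\Ex\,2\sqrt{q(1-q)}$ approximate $H_u$ and $\beta$ to within $h_2(R^{-6})$ and $2R^{-3}$.

Rule 3 requires only constant precision. We need $H_u$ to within $1/(2\ell)$ to choose $j_0$. We then test the $2^\ell-1$ candidates $g$, using the factor of two to spare in Theorem \ref{thm:kernel}. So the construction is deterministic and takes polynomial time. The tree and its LDPC graphs occupy $O(N)$ words.

\subsection{The exponent $1/2$ when $E\ge n/\log n$}
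In case (ii) we have $R\le\log n$, and the root kernel alone suffices. Take $m=\lfloor c_0R\rfloor$, so that the tables have $O(\sqrt n)$ entries. All children of the root are leaves, of length $n_1=\lfloor N/m\rfloor=O(E)$.

Children with $j\le j_0$ or $\kappa_j=0$ are sent in full. There are at most $mH(V|Y)+O(\sqrt m)$ of them. For any other child, the tabulated optimal guess is wrong with probability at most $2^{-\kappa_j}$. Its failure event is that more than $t_j=(n_1+E)/\kappa_j$ guesses are wrong. This has probability at most $2^{n_1-\kappa_jt_j}=2^{-E}$.

Theorem \ref{thm:ldpc} with $\zeta=1/4$ corrects $t_j$ errors using $O(E\kappa_j^{-3/4})$ bits. By (\ref{eq:label}), the sum of $\kappa_j^{-3/4}$ over these children is $O(\sqrt m)$. The syndrome therefore has $NH(V|Y)+O(E\sqrt R)$ bits. The running time and properties (a) and (c) follow as before. This completes the proof of Theorem \ref{thm:sw}.

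\section{Noisy main channel and arbitrary wiretapper's channel}
\label{sec:noisy}
It remains to prove Theorem \ref{thm:channel} in cases (i) and (ii). Two difficulties remain: the transmitted symbols are not independent, and the syndrome must itself reach Bob.

\subsection{One block with a side string}
We use the following result of Nisan \cite{Nisan}. There is an absolute constant $c_1>0$ such that, for $D\le c_1w$, a generator $G$ outputs $2^D$ strings of $w$ bits from a short seed. The seed consists of one uniform $w$-bit string and $D$ independent keys of a pairwise independent hash family on $\{0,1\}^w$. The generator makes fewer than $2^D$ hash evaluations. Suppose a finite-state machine reads the strings once, in order, and retains at most $c_1w$ bits between them. Then its acceptance probability differs by at most $2^{-c_1w}$ from that on uniform strings.

\begin{thm}
\label{thm:block}
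Let $E\le N\le n$. A string of $NH(V)-O(\log N)$ data bits can be encoded, with private randomness, into a word in the image of $f$ and a side string of $NH(V|Y)+O(\lambda(N))$ bits. For every value of the data, Bob recovers it from $Y^N$ and the side string except with probability $2^{-E}$. Encoding and decoding take time $O(N)$.
\end{thm}
\begin{IEEEproof}
Use Nisan's generator with the family (\ref{eq:hash}) and $w=CE$. Take the least $D$ for which the output is as long as the data, and truncate the output to that length. The generator takes time $O(N)$. Its seed $\omega$ has $O(E(1+\log(N/E)))=O(\lambda(N))$ bits.

For data $\mathbf x$, Alice sends $V^N=f(\mathbf x\oplus G(\omega))$. The side string is $(\omega,\sigma(V^N))$. Bob recovers $V^N$ by Theorem \ref{thm:sw}, inverts $f$ and removes the mask.

Fix $\mathbf x$ and one failure event. First replace $G(\omega)$ by a uniform string. Then $V^N$ is uniform on at least one eighth of the type class $\mathcal T$, and $P_V^N(\mathcal T)\ge n^{-O(1)}$. So its distribution is at most $n^{O(1)}P_V^N$ pointwise, and the event has probability at most $n^{O(1)}2^{-E}$.

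Next write the channel as $Y_i=\phi_i(V_i)$, where the $\phi_i$ are independent random functions, and fix these functions. By Theorems \ref{thm:match} and \ref{thm:sw}(c), the event is decided by a machine that reads the mask once and uses $O(\log^2n)$ bits, including its position counters. Since $E\ge\log^2n$, this is at most $c_1w$ when $C$ is large. Using $G(\omega)$ thus changes the probability by at most $2^{-c_1w}\le2^{-E}$.

Now average over the $\phi_i$, sum over the $O(N)$ failure events, and replace $E$ by a constant multiple.
\end{IEEEproof}

\subsection{Sending the side strings}
\begin{IEEEproof}[Proof of Theorem \ref{thm:channel} in cases (i) and (ii)]
Put $\tau=H(V|Y)/H(V)$, which is less than $1$ because $I(V;Y)>0$. We send blocks of lengths $N_1,N_2,\dots$ using Theorem \ref{thm:block} with independent seeds. The first block carries the data. Block $i+1$ carries the side string of block $i$, for which it suffices to take
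\begin{equation}
N_{i+1}=\lceil\tau N_i+C_1\lambda(N_i)\rceil
\label{eq:cascade}
\end{equation}
with a large constant $C_1$. There is a constant $C_2$ such that $N_i\ge C_2E$ implies $E\le N_{i+1}\le(1+\tau)N_i/2$. Stop at the first $J$ with $N_J<C_2E$.

The last side string has $O(E)$ bits. To send it, choose two symbols of $\cV$ with different output distributions at Bob. Repeating each bit a constant number of times gives a binary channel whose error probability $p$ is as small a constant as we wish. Spielman \cite{Spielman} gives explicit codes of constant rate that correct a constant fraction $\delta$ of errors, with linear-time encoding and decoding. Use such a code of length $L=\Theta(E)$, with $L\ge E$. It fails with probability at most $2^Lp^{\delta L}\le2^{-E}$.

The lengths decrease geometrically, so $\sum_i\lambda(N_i)=O(\lambda(N_1))$. Summing (\ref{eq:cascade}) shows that the total length, including the last part, is at most $N_1/(1-\tau)+O(\lambda(N_1))$. We can therefore take $N_1=\lfloor(1-\tau)N-C_3\lambda(N)\rfloor$. If this is less than $E$, then $N=O(\lambda(N))$ and the statement is trivial. Otherwise the code carries
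$$N_1H(V)-O(\log N)=NI(V;Y)-O(\lambda(N))$$
bits. Fill the unused positions with a fixed word whose composition is as close to $P_V$ as possible. Every symbol count is then $NP_V(v)+O(J+E)$, and $J=O(\log n)=O(E)$.

Bob decodes the last side string and then blocks $J,J-1,\dots,1$. The seed and the noise of each block are independent of its data. So the error probability is at most $(J+1)2^{-E}$ for every message, and the factor $J+1$ is absorbed as usual. The total time is $O(N)$.
\end{IEEEproof}

\subsection{Remarks}
The full wire tap code has $O(\log^2n)$ blocks of total length at most $n$. Each has a description linear in its length, apart from tables with $O(\sqrt n)$ entries. This verifies the bound on the description in Theorem \ref{thm:main}.

If $Z$ is constant, Theorem \ref{thm:main} is a coding theorem for an arbitrary DMC. It improves both the $O(n\log n)$ time of \cite{WD1} and the $O(n\log\log n)$ time of \cite{Wang}, while keeping the error probability of the former.

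\section{Conclusion and Discussion}
\label{sec:conclusion}
The secrecy capacity of every discrete memoryless wire tap channel can be achieved with linear-time encoding and decoding, semantic security and no shared randomness. The gap to capacity has the best order possible in general when $E\ge n/\log n$ or the main channel is noiseless. Otherwise it is within a factor $(n/E)^\alpha$ of that order, for any fixed $\alpha>0$.

We have not obtained $\alpha=0$ for a noisy main channel and all $E$. Each level of large kernels loses a constant factor, and the number of levels grows with $n/E$. The loss comes entirely from reliability: the proof in Section \ref{sec:coding} converts any code as in Theorem \ref{thm:channel} with $\alpha=0$ into a wire tap code with $\alpha=0$.

Our running times use table lookup and arithmetic on words of $O(\log n)$ bits. We do not claim Boolean circuits of linear size, which would be a stronger result. The constants are also large, and making them practical is a separate problem.

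\appendices
\section{LDPC Syndromes: Proof of Theorem \ref{thm:ldpc}}
\label{app:ldpc}
We first construct a parity-check matrix with high rate and bounded column weight, decoded by Z\'emor's method \cite{Zemor}. We then iterate it, as in the cascade of \cite{Spielman}.

The Margulis--Gabber--Galil graphs are explicit and $8$-regular, exist on any square number $\nu$ of vertices, and have nontrivial eigenvalues at most $5\sqrt2$ in absolute value \cite{HLW}. Take a power of such a graph and then its bipartite double cover. For any power $\Delta$ of $8$, this gives a $\Delta$-regular bipartite multigraph with $\nu$ vertices on each side. By the expander mixing lemma, the number of edges between sets $S$ and $T$ on opposite sides is at most
\begin{equation}
\Delta|S||T|/\nu+\theta\sqrt{|S||T|},\qquad\theta=\Delta^{1-\delta},
\label{eq:mixing}
\end{equation}
where $\delta>0$ is an absolute constant.

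Put $y=\lceil3\theta\rceil$, $r=\lceil\Delta^{1-\delta/2}\rceil$ and $D_0=\lceil5/\delta\rceil$. Consider an $r\times\Delta$ binary matrix in which each column is a sum of $D_0$ independent random unit vectors. A given set of $w\le2y$ columns sums to zero only if at least half of its $wD_0$ draws repeat an earlier draw. This has probability at most $(8yD_0/r)^{wD_0/2}$. The union bound over all such sets is at most $\sum_{w\ge1}(C\Delta^{-1/4})^w$, which is less than $1$ for large $\Delta$. So there is a matrix with column weight at most $D_0$ that distinguishes all patterns of weight at most $y$.

For large $N$, choose $\nu$ with $N\le\nu\Delta\le2N$. Place the $N$ bits, padded with zeros, on the edges, and apply this matrix at every vertex. The resulting map has column weight at most $D=2D_0$. It has at most $N/\Gamma$ output bits, where $\Gamma=\Delta^{\delta/2}/8$. Fix $\Delta$ so large that $D\le\Gamma^\zeta$.

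To recover a vector of weight at most $y\theta\nu/\Delta$, start from the estimate zero and treat the two sides alternately. A vertex whose residual syndrome matches a pattern of weight at most $y$ adds that pattern to the estimate. Let $S_i$ be the set of vertices on the side treated in round $i$ that still meet a wrong edge after that round. Each of them met more than $y$ wrong edges before the round. Hence $|S_1|\le\theta\nu/\Delta$, and each vertex of $S_{i+1}$ has more than $3\theta$ edges to $S_i$. If $|S_i|\le\theta\nu/\Delta$, then (\ref{eq:mixing}) gives
$$3\theta|S_{i+1}|\le\theta|S_{i+1}|+\theta\sqrt{|S_i||S_{i+1}|},$$
so $|S_{i+1}|\le|S_i|/4$. We keep lists of the vertices with nonzero residual syndrome, and round $i+1$ visits at most $\Delta|S_i|$ of them. Thus there is a constant $c>0$ such that every vector of weight at most $cN$ is recovered in time $O(N)$. Decrease $c$ so that $cN\ge1$ forces $N$ to be large enough for the construction.

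Now apply this map repeatedly to its own output. After $i$ steps the length is $N_i\le N/\Gamma^i$, and a vector of weight at most $t$ has become one of weight at most $tD^i$. Stop at the first $i$ with $tD^i>cN_i$. Every step can be inverted on such vectors, and the total time is a geometric sum, hence $O(N)$.

If $i=0$, then $N<t/c$, so $N=O(t^{1-\zeta}N^\zeta)$. Otherwise $(\Gamma D)^{i-1}\le N/t$, which gives $D^{i-1}\le(N/t)^\zeta$. The output length is then $N_i<tD^i/c=O(t(N/t)^\zeta)$.

\section{Kernels: Proof of Theorem \ref{thm:kernel}}
\label{app:kernel}
Here all constants depend only on $a$. Put $H=H(T|S)$ and $\iota=-\log P_{T|S}(T|S)$. Then $\iota\ge0$, $H\le a$ and
$$\Ex\,2^{\iota/2}=\Ex\sum_tP_{T|S}(t|S)^{1/2}\le2^{a/2}.$$
Hence $\Ex\,2^{s(\iota-H)}\le2^{Cs^2}$ for $|s|\le1/4$. For the sum $\iota_\ell$ of $\ell$ independent copies, the Chernoff bound gives
\begin{equation}
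\Pr\{|\iota_\ell-\ell H|\ge x/2\}\le2\cdot2^{-cx^2/\ell},\qquad0\le x\le a\ell.
\label{eq:chernoff}
\end{equation}

Choose $g$ uniformly among the nonzero field elements. For two distinct words, the first $j$ bits of their products with $g$ agree with probability at most $2^{-j}$. For each integer $i\ge1$ with $x=i\sqrt\ell\le a\ell$, define two quantities:
\begin{itemize}
\item $e_i^+(g)$ is the least error probability in recovering $T^\ell$ from $S^\ell$ and the first $\lceil\ell H+x\rceil$ bits of $gT^\ell$;
\item $e_i^-(g)$ is the distance between the joint distribution of $S^\ell$ and the first $\lfloor\ell H-x\rfloor$ bits, and the distribution in which those bits are uniform and independent of $S^\ell$.
\end{itemize}
Either quantity is taken to be zero if its number of bits is out of range.

Given $S^\ell$, at most $2^{\ell H+x/2}$ words have $\iota_\ell\le\ell H+x/2$. Searching this list for a match gives
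$$\Ex_ge_i^+\le2\cdot2^{-ci^2}+2^{-x/2}.$$

For $e_i^-$ we use the leftover hash lemma \cite{ILL}. It states that if a nonnegative function of mass at most $1$, with values at most $2^{-y}$, is hashed to $j$ bits by a universal family, then its expected $\ell_1$ distance from the uniform function of the same mass is at most $2^{(j-y)/2}$. Apply it for each value of $S^\ell$ to the words with $\iota_\ell\ge\ell H-x/2$. Together with (\ref{eq:chernoff}), this gives
$$\Ex_ge_i^-\le2\cdot2^{-ci^2}+2^{-x/4}.$$

Since $x\ge i^2/a$, both expectations are at most $3\cdot2^{-2c_2i^2}$ for some $c_2>0$. Thus $\Ex_g\sum_i2^{c_2i^2}(e_i^++e_i^-)\le C$. Some $g$ therefore satisfies $e_i^\pm\le C2^{-c_2i^2}$ for all $i$ at once.

Let $|j-j_0|\ge6\sqrt\ell$, and put $i=\lfloor|j-j_0|/(2\sqrt\ell)\rfloor$. Then $|j-j_0|\ge x+3$ and $i^2\ge(j-j_0)^2/(16\ell)$.

If $j>j_0$, then $j-1\ge\lceil\ell H+x\rceil$. So the $j$th bit can be guessed with error probability at most $e_i^+$, and (\ref{eq:beta}) gives $\beta\le2\sqrt{e_i^+}$.

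If $j<j_0$, then $j\le\lfloor\ell H-x\rfloor$. So $\Ex|1-2p|\le2e_i^-$, and (\ref{eq:beta}) gives $1-\beta^2\le4e_i^-$.

The theorem follows on choosing $c$ small and $C$ large in the definition of $\kappa_j$, so that in particular $\kappa_j=0$ whenever $|j-j_0|<6\sqrt\ell$.

\end{document}
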